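# A short proof of the Lyapunov exponent bounds for singularly perturbed switching systems, and sharpness of the lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitour, Haidar, Mason and Sigalotti bounded the limiting maximal Lyapunov exponent of a singularly perturbed linear switching system by the exponents of auxiliary systems. They also gave criteria for stability and instability that are uniform in the small parameter. We give a short, elementary proof of their full theorem. All the auxiliary systems are handled through one object, the periodic solution of the linear matrix equation $L'=DL+C$. One further estimate shows that the exponents converge, and that their limit equals the lower bound.

## 1. Statement and background

### Setting

Let $\mathcal M$ be a nonempty compact set of real matrices $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$, with $A$ of size $n\times n$ and $D$ of size $m\times m$. A *signal* is a measurable map $\sigma:[0,\infty)\to\mathcal M$. For $\varepsilon>0$ consider, under arbitrary signals, the system

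$$
\Sigma_\varepsilon:\qquad \dot x=A(t)x+B(t)y,\qquad \varepsilon\dot y=C(t)x+D(t)y .
$$

We use Euclidean norms and the induced matrix norms. The spectral radius is $\rho$, and $\Phi_N(t,s)$ is the flow of $\dot z=N(t)z$. Throughout, the fast system $\dot y=Dy$ is assumed exponentially stable: there are $c,\alpha>0$ such that, for all signals,

$$
\|\Phi_D(t,s)\|\le c\,e^{-\alpha(t-s)}\qquad(t\ge s). \tag{H}
$$

For a system $S$, let $g_S(t)$ be the supremum of $|z(t)|$ over its trajectories with $|z(0)|=1$. Its *maximal Lyapunov exponent* is

$$
\lambda(S)=\limsup_{t\to\infty}\tfrac1t\log g_S(t).
$$

The system is *exponentially stable* (ES) if $g_S(t)\le\gamma e^{-\delta t}$ for some $\gamma,\delta>0$ and all $t\ge0$. It is *exponentially unstable* (EU) if some nonzero trajectory satisfies $|z(t)|\ge\gamma e^{\delta t}|z(0)|$ for some $\gamma,\delta>0$ and all $t\ge0$. The family $\Sigma=(\Sigma_\varepsilon)$ is *$\varepsilon$-ES* (resp. *$\varepsilon$-EU*) if $\Sigma_\varepsilon$ is ES (resp. EU) for all small $\varepsilon$, with $\gamma,\delta$ independent of $\varepsilon$.

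The three auxiliary systems of [1] evolve in $\mathbb R^n$.

* $\bar\Sigma$ is the linear switching system whose set of modes is $\bar{\mathcal M}=\{A-BD^{-1}C:\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\mathcal M\}$.

* $\check\Sigma$ is the linear switching system whose set of modes is $\check{\mathcal M}=\{\Lambda(T,\sigma):T>0,\ \sigma\text{ a signal}\}$, where
$$
\Lambda(T,\sigma)=\tfrac1T\Big(\Lambda_1(T)+\Lambda_2(T)\big(I-\Phi_D(T,0)\big)^{-1}\Lambda_0(T)\Big),
$$
$$
\Lambda_0(T)=\int_0^T\!\Phi_D(T,s)C(s)\,ds,\quad
\Lambda_1(T)=\int_0^T\!\big(A(s)+B(s)\Lambda_0(s)\big)ds,\quad
\Lambda_2(T)=\int_0^T\! B(s)\Phi_D(s,0)\,ds .
$$

* $\hat\Sigma$ is the differential inclusion
$$
\dot x\in\big\{Ax+By:\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\mathcal M,\ y\in K(x)\big\}.
$$
Here $K(x)$ is the closure of the union, over all signals, of the $\omega$-limit sets of the solutions of $\dot y=D(t)y+C(t)x$, $y(0)=0$, with $x$ held fixed.

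**Theorem 1** (Chitour, Haidar, Mason and Sigalotti [1]). *Under* (H),

$$
\lambda(\bar\Sigma)\le\lambda(\check\Sigma)\le\liminf_{\varepsilon\to0^+}\lambda(\Sigma_\varepsilon)\le\limsup_{\varepsilon\to0^+}\lambda(\Sigma_\varepsilon)\le\lambda(\hat\Sigma).
$$

*If $\check\Sigma$ is EU, then $\Sigma$ is $\varepsilon$-EU. If $\hat\Sigma$ is ES, then $\Sigma$ is $\varepsilon$-ES.*

### Previous work

The only earlier proof of Theorem 1 known to me is the one in [1], which treats the two bounds by different methods.

For the lower bound, it expands the flow over one fast period, block-triangularizes it, and estimates its powers of order $1/\varepsilon$. Uniform instability then requires perturbation theory for spectral projectors.

For the upper bound, it shows that $K(x)$ is compact, invariant, attracting and Lipschitz in $x$. It then builds two nonsmooth converse Lyapunov functions and estimates a weighted sum of them, using Filippov's approximation theorem for differential inclusions.

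The sequel [2] treats impulsive systems. It determines the limit of the exponents under a fixed positive dwell time, and gives bounds when there is no dwell time.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3, which needs none of the steps just listed. It rests on three observations.

1. On a bounded interval, every signal agrees with a periodic one. For a periodic signal, the equation $L'=DL+C$ has a periodic solution, and $\Sigma_\varepsilon$ follows the linear system $\dot x=(A+BL)x$ up to $O(\varepsilon)$.
2. Solutions of this linear system are *exact* trajectories of $\hat\Sigma$, and the mean of $A+BL$ is *exactly* $\Lambda(T,\sigma)$. So the same estimate serves for both bounds.
3. Uniform instability follows by restarting a growing trajectory at a time where $e^{-\mu t}|z(t)|$ is smallest.

The method also closes the gap in Theorem 1. The following is proved in Section 4.

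**Theorem 2.** *Under* (H), $\lim_{\varepsilon\to0^+}\lambda(\Sigma_\varepsilon)=\lambda(\check\Sigma)$. *The family $\Sigma$ is $\varepsilon$-ES if and only if $\lambda(\check\Sigma)<0$, and it is $\varepsilon$-EU if and only if $\lambda(\check\Sigma)>0$.*

Several tools are classical. The substitution $w=y-Lx$ is the decoupling transformation of [3, 4], with the $O(\varepsilon)$ terms of its Riccati equation in fast time omitted. Lemma 3 is the Krylov–Bogolyubov averaging argument [5]. Averaging for singularly perturbed control systems was developed by Gaitsgory [6], among others, and was applied to Lyapunov exponents by Grammel and Shi [7]. Theorem 2 is in that tradition. Its point is that the explicit system $\check\Sigma$ gives the exact limit under (H) alone.

Like [1], we use the Berger–Wang formula [8, 9], a standard fact about systems with a single time scale.

**(BW)** *Let $S$ be a linear switching system with a bounded set of modes $\mathcal N$, and let $\mu<\lambda(S)$. Then there are $N_1,\dots,N_k\in\mathcal N$ and $t_1,\dots,t_k>0$ such that*
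$$
\rho\big(e^{t_kN_k}\cdots e^{t_1N_1}\big)>e^{\mu(t_1+\dots+t_k)}.
$$

A short proof of (BW) is in the Appendix. The paper therefore relies only on linear algebra, variation of constants and Gronwall's inequality.

## 2. Three lemmas

Put $b=\max_{M\in\mathcal M}\|M\|$, $R=cb/\alpha$ and $\beta=b(1+R)$. For a $T$-periodic signal $\sigma$, extended periodically to $\mathbb R$, define

$$
L(s)=\int_{-\infty}^s\Phi_D(s,r)C(r)\,dr,\qquad F(s)=A(s)+B(s)L(s).
$$

The integral converges by (H). Both functions are $T$-periodic, and

$$
L'=DL+C,\qquad \|L\|\le R,\qquad \|F\|\le\beta .
$$

These bounds do not depend on $\sigma$ or on $T$.

**Lemma 1.** *For a $T$-periodic signal $\sigma$:*

*(a) $\Lambda(T,\sigma)=\frac1T\int_0^TF(s)\,ds$.*

*(b) $L(s)x\in K(x)$ for all $s\in\mathbb R$ and $x\in\mathbb R^n$.*

*Proof.* Splitting the integral defining $L$ at $0$ gives

$$
L(s)=\Phi_D(s,0)L(0)+\Lambda_0(s)\qquad(s\ge0). \tag{1}
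$$

(a) The matrix $I-\Phi_D(T,0)$ is invertible, since $\Phi_D(T,0)^j=\Phi_D(jT,0)\to0$. Taking $s=T$ in (1) gives $L(0)=(I-\Phi_D(T,0))^{-1}\Lambda_0(T)$. By (1) again,
$$
\int_0^TF=\Lambda_1(T)+\Lambda_2(T)L(0)=T\Lambda(T,\sigma).
$$

(b) The solution of $y'=Dy+Cx$, $y(0)=0$, is $y(s)=\Lambda_0(s)x$. By (1) and (H), $y(s+jT)\to L(s)x$ as $j\to\infty$. ∎

The matrix $\Lambda(T,\sigma)$ depends only on $\sigma|_{[0,T)}$, so every element of $\check{\mathcal M}$ has the form in (a). In particular, $\check{\mathcal M}$ is bounded by $\beta$.

Let $\Psi^\varepsilon_\sigma(t)$ be the flow from time $0$ to time $t$ of $\Sigma_\varepsilon$ driven by $\sigma(\cdot/\varepsilon)$. As $\sigma$ ranges over all signals, so does $\sigma(\cdot/\varepsilon)$. For periodic $\sigma$, let $X=X^\varepsilon_\sigma$ be the solution of

$$
\dot X(t)=F(t/\varepsilon)X(t),\qquad X(0)=I .
$$

**Lemma 2.** *Fix $\tau>0$. For every periodic signal $\sigma$ we have $\Psi^\varepsilon_\sigma(t)=O(1)$ on $[0,\tau]$, and*

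$$
\Psi^\varepsilon_\sigma(\tau)=\begin{pmatrix}X^\varepsilon_\sigma(\tau)&0\\ L(\tau/\varepsilon)X^\varepsilon_\sigma(\tau)&0\end{pmatrix}+O(\varepsilon).
$$

*The implied constants depend only on $b,c,\alpha,\tau$.*

*Proof.* Take a trajectory $(x,y)$ whose initial value has norm $1$, and let $\xi(t)=\max_{0\le s\le t}|x(s)|$. Variation of constants and (H) give $|y(t)|\le c+R\,\xi(t)$. Hence
$$
\xi(t)\le1+\int_0^t\big(bc+\beta\,\xi(s)\big)\,ds .
$$
By Gronwall's inequality, $x$ and $y$, and therefore $\dot x$, are $O(1)$ on $[0,\tau]$.

Put $w(t)=y(t)-L(t/\varepsilon)x(t)$. With all matrices evaluated at $t/\varepsilon$, the equation $L'=DL+C$ gives

$$
\dot x=Fx+Bw,\qquad \dot w=\varepsilon^{-1}Dw-L\dot x .
$$

Since $w(0)$ and $L\dot x$ are $O(1)$, the second equation and (H) give $w(t)=O(e^{-\alpha t/\varepsilon}+\varepsilon)$. So both $w(\tau)$ and $\int_0^\tau|w|$ are $O(\varepsilon)$. Since $\|F\|\le\beta$, variation of constants in the first equation gives $x(\tau)=X^\varepsilon_\sigma(\tau)x(0)+O(\varepsilon)$. Finally, $y(\tau)=L(\tau/\varepsilon)x(\tau)+w(\tau)$. ∎

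**Lemma 3** (averaging). *Let $U,V$ be measurable matrix functions on $[0,\tau]$ with norms at most $\beta$. Suppose that $H(t)=\int_0^t(U-V)$ has norm at most $\eta$ on $[0,\tau]$. Then*
$$
\|\Phi_U(\tau,0)-\Phi_V(\tau,0)\|\le(1+2\beta\tau)e^{\beta\tau}\eta .
$$

*Proof.* The function $Y(t)=(I+H(t))\Phi_V(t,0)$ satisfies
$$
\dot Y=UY+(HV-UH)\Phi_V(t,0),\qquad Y(0)=I.
$$
By variation of constants, $Y(\tau)$ is within $2\beta\tau e^{\beta\tau}\eta$ of $\Phi_U(\tau,0)$. By its definition, it is within $e^{\beta\tau}\eta$ of $\Phi_V(\tau,0)$. ∎

## 3. Proof of Theorem 1

### The first inequality

For a constant signal, $L$ is constant, so $DL+C=0$ and $F=A-BD^{-1}C$. Lemma 1(a) gives $\bar{\mathcal M}\subset\check{\mathcal M}$. Hence $\lambda(\bar\Sigma)\le\lambda(\check\Sigma)$.

### The upper bound and uniform stability

By Lemma 1(b), $t\mapsto X^\varepsilon_\sigma(t)x_0$ is a trajectory of $\hat\Sigma$ for every periodic $\sigma$ and every $x_0$. Therefore, for every $\tau>0$,

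$$
\|X^\varepsilon_\sigma(\tau)\|\le g_{\hat\Sigma}(\tau). \tag{2}
$$

Let $\mu>\lambda(\hat\Sigma)$, and fix $\tau>0$ with $(1+R)\,g_{\hat\Sigma}(\tau)<e^{\mu\tau}$. By (2) and Lemma 2, there is $\varepsilon_0>0$ such that, uniformly over $\varepsilon<\varepsilon_0$ and periodic $\sigma$,

$$
\|\Psi^\varepsilon_\sigma(\tau)\|\le e^{\mu\tau},\qquad \Psi^\varepsilon_\sigma(t)=O(1)\quad(0\le t\le\tau).
$$

Every signal agrees on $[0,\tau/\varepsilon)$ with a periodic one, so these bounds hold for all signals. Cut $[0,t]$ into intervals of length $\tau$ and one shorter interval. This gives a constant $\gamma$ such that

$$
\|\Psi^\varepsilon_\sigma(t)\|\le\gamma e^{\mu t}\qquad\text{for all }t\ge0,\text{ all }\varepsilon<\varepsilon_0\text{ and all signals }\sigma. \tag{3}
$$

Letting $\mu\downarrow\lambda(\hat\Sigma)$ gives $\limsup\lambda(\Sigma_\varepsilon)\le\lambda(\hat\Sigma)$. If $\hat\Sigma$ is ES, we can take $\mu<0$, and (3) says that $\Sigma$ is $\varepsilon$-ES.

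### The lower bound and uniform instability

Let $\mu<\lambda(\check\Sigma)$. By (BW) there are $t_i>0$ and $N_i=\Lambda(T_i,\sigma_i)$, with $\sigma_i$ a $T_i$-periodic signal, such that

$$
P=e^{t_kN_k}\cdots e^{t_1N_1}\quad\text{satisfies}\quad\rho(P)>e^{\mu\tau},\qquad\text{where }\tau=t_1+\dots+t_k .
$$

Implied constants below may depend on these data, but not on $\varepsilon$.

Let $F_i$ be the function $F$ of $\sigma_i$. Apply Lemma 3 on $[0,t_i]$ with $U=F_i(\cdot/\varepsilon)$ and $V=N_i$. By Lemma 1(a), $H$ vanishes at multiples of $\varepsilon T_i$, so $\|H\|\le2\beta T_i\varepsilon$. Hence $X^\varepsilon_{\sigma_i}(t_i)=e^{t_iN_i}+O(\varepsilon)$, and Lemma 2 gives

$$
P_\varepsilon:=\Psi^\varepsilon_{\sigma_k}(t_k)\cdots\Psi^\varepsilon_{\sigma_1}(t_1)=\begin{pmatrix}P&0\\ O(1)&0\end{pmatrix}+O(\varepsilon).
$$

So the characteristic polynomial of $P_\varepsilon$ tends to $\zeta^m\det(\zeta I-P)$. It follows that $r:=\rho(P_\varepsilon)>e^{\mu\tau}$ for all small $\varepsilon$.

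Fix such an $\varepsilon$. Drive $\Sigma_\varepsilon$ by $\sigma_i(\cdot/\varepsilon)$ for time $t_i$, for $i=1,\dots,k$ in turn, and repeat periodically. The flow over one period is $P_\varepsilon$. An eigenvalue of modulus $r$ gives a real invariant line or plane on which $P_\varepsilon/r$ is similar to an isometry. Let $z$ be a nonzero trajectory starting in that subspace. Then $\inf_{j\ge0}r^{-j}|z(j\tau)|>0$. For our fixed $\varepsilon$ the coefficients are bounded, so $|z|$ changes by a bounded factor within each period. Hence $e^{-\mu t}|z(t)|\to\infty$.

The positive continuous function $e^{-\mu t}|z(t)|$ therefore attains its minimum at some $t_0\ge0$. This means that

$$
|z(t_0+t)|\ge e^{\mu t}|z(t_0)|>0\qquad(t\ge0). \tag{4}
$$

Now $z(t_0+\cdot)$ is itself a trajectory of $\Sigma_\varepsilon$, for the shifted signal. Thus $\lambda(\Sigma_\varepsilon)\ge\mu$ for all small $\varepsilon$. Letting $\mu\uparrow\lambda(\check\Sigma)$ gives $\liminf\lambda(\Sigma_\varepsilon)\ge\lambda(\check\Sigma)$.

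If $\check\Sigma$ is EU, we can take $\mu>0$. Then (4) says that $\Sigma$ is $\varepsilon$-EU, with $\gamma=1$ and $\delta=\mu$. This completes the proof of Theorem 1. ∎

## 4. The lower bound is the limit

*Proof of Theorem 2.* We show that for fixed $\tau>0$, uniformly over periodic signals,

$$
\|X^\varepsilon_\sigma(\tau)\|\le g_{\check\Sigma}(\tau)+O(\sqrt\varepsilon). \tag{5}
$$

Put $h=\varepsilon^{-1/2}$ and consider the windows $W_j=[jh,(j+1)h)$, $j\ge0$. For a given $j$, let $\tilde\sigma$ be the $h$-periodic signal that agrees with $\sigma$ on $W_j$, and let $\tilde L,\tilde F$ be its associated functions. By Lemma 1(a), the mean $N_j$ of $\tilde F$ over $W_j$ belongs to $\check{\mathcal M}$.

On $W_j$ we have $(L-\tilde L)'=D(L-\tilde L)$, so $\|L(s)-\tilde L(s)\|\le2Rc\,e^{-\alpha(s-jh)}$. Hence

$$
\Big\|\int_{W_j}(F-N_j)\Big\|=\Big\|\int_{W_j}B(L-\tilde L)\Big\|\le\frac{2Rcb}{\alpha}=2R^2 .
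$$

Let $U(t)=F(t/\varepsilon)$, and let $V(t)=N_j$ for $t\in\varepsilon W_j$. For $t\le\tau$, the interval $[0,t]$ consists of at most $\tau/\sqrt\varepsilon$ complete intervals $\varepsilon W_j$ and a remainder of length at most $\sqrt\varepsilon$. Therefore

$$
\Big\|\int_0^t(U-V)\Big\|\le\frac{\tau}{\sqrt\varepsilon}\cdot2R^2\varepsilon+2\beta\sqrt\varepsilon=O(\sqrt\varepsilon).
$$

Since $V$ takes values in $\check{\mathcal M}$, Lemma 3 gives (5).

Now repeat the upper bound argument of Section 3 with (5) in place of (2). It yields (3) for every $\mu>\lambda(\check\Sigma)$. We already have (4) for every $\mu<\lambda(\check\Sigma)$. Together they give the limit and both "if" statements.

Conversely, if $\Sigma$ is $\varepsilon$-ES with rate $\delta$, then $\lambda(\Sigma_\varepsilon)\le-\delta$ for small $\varepsilon$, so $\lambda(\check\Sigma)\le-\delta<0$. In the same way, $\varepsilon$-EU implies $\lambda(\check\Sigma)\ge\delta>0$. ∎

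**Example.** The upper bound in Theorem 1 can be strict. Take the pair of modes considered in [1, Section 4]:

$$
M_1=\begin{pmatrix}-1&1\\0&-0.1\end{pmatrix},\qquad M_2=\begin{pmatrix}-3&0\\2&-0.1\end{pmatrix}.
$$

Here $\lambda(\bar\Sigma)=-1$. Also $K(x)=xK(1)$ and $20\in K(1)\subset[0,20]$, so $\lambda(\hat\Sigma)=19$.

For a $T$-periodic signal, let $u$ be the indicator of mode $M_1$. The equation for $L$ reads $u=1-L/20-L'/2$, and $F=-3+u(2+L)$. Since $L'(2+L)$ has mean zero,

$$
\Lambda(T,\sigma)=\frac{61}{20}-\frac1{20\,T}\int_0^T(L-9)^2\,ds .
$$

If $u$ has mean $11/20$, then $L$ has mean $9$. As $L'$ is uniformly bounded, $L\to9$ uniformly along such signals when $T\to0$. Hence $\lim\lambda(\Sigma_\varepsilon)=\sup\check{\mathcal M}=61/20$.

## Appendix. A proof of (BW)

No novelty is claimed here. The argument uses the classical trace description of the radical of a matrix algebra. For radicals in this context, see [10].

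Let the modes be $n\times n$ matrices. Replacing $\mathcal N$ by $\mathcal N-\mu I$, we may assume $\mu=0<\lambda(S)<\infty$. Let $\mathcal P$ be the semigroup consisting of $I$ and all products $e^{t_kN_k}\cdots e^{t_1N_1}$. On $[0,t]$, every measurable $\mathcal N$-valued function is an $L^1$-limit of $\mathcal N$-valued step functions. By Lemma 3, whose proof works for any bound $\beta$, the number $g_S(t)$ is thus the supremum of the norms of products of total duration $t$.

Suppose that $\rho\le1$ on $\mathcal P$. Let $\mathcal A$ be the linear span of $\mathcal P$, and consider its ideal

$$
\mathcal J=\{J\in\mathcal A:\operatorname{tr}(JY)=0\text{ for all }Y\in\mathcal A\}.
$$

Each $J\in\mathcal J$ has $\operatorname{tr}J^i=0$ for all $i\ge1$, so it is nilpotent.

Moreover, every product $J_n\cdots J_1$ of $n$ elements of $\mathcal J$ vanishes. Indeed, take $v_0\in\mathbb R^n$ and put $v_i=J_iv_{i-1}$. The vectors $v_0,\dots,v_n$ are dependent, so some $v_i$ is a linear combination (possibly empty) of later ones. Then $v_i=Jv_i$ for some $J\in\mathcal J$. Nilpotency gives $v_i=0$, and so $v_n=0$.

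Choose a basis $E_1,\dots,E_q\in\mathcal P$ of $\mathcal A$. The linear map $Y\mapsto(\operatorname{tr}YE_i)_i$ on $\mathcal A$ has kernel $\mathcal J$. It is bounded on $\mathcal P$, because $|\operatorname{tr}|\le n$ there. So $\mathcal P$ is bounded modulo $\mathcal J$: there is $\kappa>0$ such that every $P\in\mathcal P$ satisfies $P-Q\in\mathcal J$ for some $Q$ with $\|Q\|\le\kappa$.

Write a product of duration $nt$ as $P_n\cdots P_1$, with each $P_i$ of duration $t$, and choose corresponding matrices $Q_i$. Expanding $(P_n-Q_n)\cdots(P_1-Q_1)=0$ gives

$$
g_S(nt)\le(g_S(t)+\kappa)^n-g_S(t)^n\le n\kappa\,(g_S(t)+\kappa)^{n-1}.
$$

Taking exponential growth rates gives $n\lambda(S)\le(n-1)\lambda(S)$, which contradicts $\lambda(S)>0$. ∎
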